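# Weighted commutators of all arities in ideal determined categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gran, Janelidze and Ursini proved that, in a semi-abelian category, the binary commutator of largest weight is the Smith–Pedicchio commutator. We extend this to every arity, every weight and every ideal determined category: each weighted commutator is the normalisation of a Bulatov commutator. We then show that "Smith is Huq" holds exactly when all Bulatov commutators are joins of nested binary Huq commutators. In a semi-abelian category, if the weight is irrelevant for pairs of normal subobjects, then it is irrelevant in every arity. This last condition is equivalent to the Three Subobjects Lemma and to its $n$-ary version, which were previously proved under the strictly stronger hypothesis of algebraic coherence.

## 1. Introduction

### 1.1 Definitions

A pointed, regular, finitely cocomplete category is *ideal determined* [JMTU] if:

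- **(N)** every regular epimorphism is the cokernel of its kernel;
- **(I)** regular epimorphisms map normal subobjects (kernels) to normal subobjects.

Semi-abelian categories are examples. Exactness, protomodularity and the Mal'tsev property are not assumed. We write $\operatorname{cl}X$ for the normal closure of $X$, and $K\vee L$ for the smallest normal subobject containing normal subobjects $K$ and $L$. In a semi-abelian category this is also their join as subobjects [BoB].

**Weighted commutators.** Let $n\ge1$ and let $w\colon W\to A$ and $x_i\colon X_i\to A$ be morphisms. Put
$$\varphi=[w,x_1,\dots,x_n]\colon W+X_1+\dots+X_n\to A .$$
Let $e_i$ be the idempotent of the coproduct which is zero on $X_i$ and the identity on the other summands. Define
$$[X_1,\dots,X_n]_W=\varphi\Big(\bigcap_i\operatorname{Ker}e_i\Big).$$
For $n=2$ this is the weighted subobject commutator of [GJU]. For $W=0$ it is the Higgins commutator [MM, HV]. The subscript $A$ means $w=1_A$. The Huq commutator is $[K,L]^H=\operatorname{cl}\,[K,L]_0$.

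We use two standard conditions, each required for all normal $K,L\le A$:
$$\text{(SH)}\quad [K,L]^H=[K,L]_A,\qquad\qquad\text{(NH)}\quad [K,L]_0=[K,L]^H .$$

**Bulatov commutators.** Let $R_1,\dots,R_n$ be equivalence relations on $B$, each with projections $r_0,r_1$. Define
$$\mu\colon R_1+\dots+R_n\to B^{\{0,1\}^n}$$
by letting its $\varepsilon$-coordinate be $r_{\varepsilon_i}$ on $R_i$. Let $M$ be the image of $\mu$.

The *term condition holds modulo* a regular epimorphism $q\colon B\to B'$ if every $m\colon T\to M$ has the following property: if $qm_{(\varepsilon,0)}=qm_{(\varepsilon,1)}$ for all $\varepsilon\in\{0,1\}^{n-1}$ other than $(1,\dots,1)$, then this equality also holds for $\varepsilon=(1,\dots,1)$.

The *Bulatov commutator* $[R_1,\dots,R_n]$ is the smallest kernel pair of such a $q$, if there is one. In a variety this is the definition of [Bu], in the relational form of [Op]. The *normalisation* of the kernel pair of $q$ is $\operatorname{Ker}q$.

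### 1.2 Previous results

*Arity two.* The main theorem of [GJU] identifies $[K,L]_A$ with the normalisation of the Smith–Pedicchio commutator in a semi-abelian category. Mantovani [Ma] proved this in exact normal Mal'tsev categories. Gumm and Ursini [GU] proved the corresponding statement, using commutator terms, for ideal determined varieties. In semi-abelian categories, binary weighted commutators decompose into binary and ternary Higgins commutators [HV, MV1].

*Higher arity.* In Mal'tsev varieties, Bulatov commutators are described by absorbing polynomials [AM] and by relations [Op]. Simeu [Si] introduced a categorical Bulatov commutator in exact Mal'tsev categories, concentrating on $n=3$. He and Van der Linden identify its normalisation with $[K,L,M]_0$ in algebraically coherent semi-abelian categories. (I know this work only from its abstracts.)

*Reduction to arity two.* In algebraically coherent semi-abelian categories, Cigoli, Gray and Van der Linden proved the Three Subobjects Lemma [CGV2, Theorem 7.1]. Under the same hypothesis, Simeu and Van der Linden [SV] proved its $n$-ary version and the inequality $[K_1,\dots,K_n,A]_0\le[K_1,\dots,K_n]_0$. Recent work still relies on algebraic coherence for the lemma [GGV]. Hartl and Van der Linden [HV] remark that it is not clear which categories allow ternary commutators to be decomposed into binary ones.

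### 1.3 New results

**Theorem A.** *In an ideal determined category, let $w,x_1,\dots,x_n$ be any morphisms into $A$. Let $B$ be the image of $\varphi$, and let $R_i$ be the kernel pair of the cokernel of $X_i\to B$. Then $[R_1,\dots,R_n]$ exists, and its normalisation is $[X_1,\dots,X_n]_W$.*

*Conversely, if a pointed, regular, finitely cocomplete category satisfies (N) and this conclusion for $n=1$, then it is ideal determined.*

The theorem of [GJU] is the semi-abelian case with $n=2$ and $w=1_A$.

A *bracketing* $T$ of $n$ symbols is a nested binary bracket in which each symbol occurs once, in any order. We write $T^H$ and $T_0$ for its evaluations using Huq and Higgins commutators.

**Theorem B.** *In an ideal determined category the following are equivalent, all variables ranging over the normal subobjects of an arbitrary object $A$.*

1. *(SH) holds.*
2. $[K,L,M]_A=[[K,L]^H,M]^H\vee[[L,M]^H,K]^H\vee[[M,K]^H,L]^H$.
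3. *For every $n\ge2$,* $\;[K_1,\dots,K_n]_A=\bigvee_T T^H(K_1,\dots,K_n)$.

**Theorem C.** *In a semi-abelian category the following are equivalent, with the same convention and with joins taken as subobjects.*

1. *(SH) and (NH) hold, that is, $[K,L]_0=[K,L]_A$.*
2. *For every $n\geq 2$, the commutator $[K_1,\dots,K_n]_W$ is independent of the weight.*
3. *The Three Subobjects Lemma holds:* $[K,L,M]_0=[[K,L]_0,M]_0\vee[[K,M]_0,L]_0$.
4. *For every $n\ge2$, with $\sigma$ running over the permutations of $\{2,\dots,n\}$,*
$$[K_1,\dots,K_n]_0=\bigvee_\sigma\,[\cdots[[K_1,K_{\sigma(2)}]_0,K_{\sigma(3)}]_0,\dots,K_{\sigma(n)}]_0 .$$

By Theorem A, condition C(2) says that Higgins and Bulatov commutators agree in all arities.

Algebraic coherence implies C(1) [CGV2]. The converse fails, since Heyting semilattices satisfy (SH) and (NH) but are not algebraically coherent [G+]. Theorem C therefore replaces the hypothesis of [CGV2, Theorem 7.1] and [SV] by a strictly weaker one, which is also necessary. Theorem B applies more widely still. For example, skew braces satisfy (SH) [BFP] but not the Three Subobjects Lemma [ScV].

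The method is a calculus of commuting idempotents, related to the cross-effect methods of [MM, HV]. The main steps are Proposition 2 and Lemma 5.

## 2. Idempotents and presentations

Unless stated otherwise, the category is ideal determined. A subobject $H$ is *$e$-invariant* if $e(H)\le H$. We use four elementary facts.

**(F1)** A morphism with zero kernel is a monomorphism. Indeed, its regular-epimorphic part is invertible by (N).

**(F2)** *If $e$ is an idempotent, $H$ is $e$-invariant and $g$ kills $H\cap\operatorname{Ker}e$, then $g=ge$ on $H$.* To see this, split $e|_H=sp$ with $ps=1$. By (N), $g|_H$ factors through $p$, and $p\,e|_H=p$.

**(F3)** A regular epimorphism $f$ satisfies $f(\operatorname{cl}X)=\operatorname{cl}f(X)$, because both $f(\operatorname{cl}X)$ and $f^{-1}(\operatorname{cl}f(X))$ are normal. Hence $f$ preserves joins of normal subobjects.

If $U,V\le B$ are normal and $p\colon B\to B/U$ is the quotient, then $p^{-1}p(V)=U\vee V$. Indeed, by (I), the left side is the kernel of $B\to(B/U)/p(V)$, which is the universal morphism killing $U$ and $V$.

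**(F4)** If $d$ is an idempotent on $P$, then the kernel of $d+1$ on $P+Q$ is the normal closure of $\operatorname{Ker}d$. Indeed, if $d=sp$ is a splitting, then $p+1$ is the cokernel of $\operatorname{Ker}d\to P+Q$, and $s+1$ is a split monomorphism.

**Lemma 1.** *Let $f\colon B\to B'$ be a morphism. Let $e_1,\dots,e_k$ be commuting idempotents on $B$, and let $e'_j$ be idempotents on $B'$ with $fe_j=e'_jf$. If $H\le B$ is invariant under all $e_j$, then*
$$f\Big(H\cap\bigcap_j\operatorname{Ker}e_j\Big)=f(H)\cap\bigcap_j\operatorname{Ker}e'_j .$$

*Proof.* Since $H\cap\operatorname{Ker}e_1$ is again invariant, induction reduces us to one pair $e,e'$. Restricting to $H\to f(H)$, we may assume that $H=B$ and that $f$ is a regular epimorphism.

Then $f(\operatorname{Ker}e)$ is normal and contained in $\operatorname{Ker}e'$. Let $q$ be its cokernel. By (F2), $qf=qfe=qe'f$, so $q=qe'$. Thus $\operatorname{Ker}e'\le\operatorname{Ker}q=f(\operatorname{Ker}e)$. ∎

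**Proposition 2.** *Let $P=W+P_1+\dots+P_n$ and $u=[w,u_1,\dots,u_n]\colon P\to A$. Let $d_i$ be any idempotent on $P_i$, and let $e_i$ be its extension to $P$ by the identity on the other summands. Put $K_i=\operatorname{cl}u_i(\operatorname{Ker}d_i)$. Then*
$$u\Big(\bigcap_i\operatorname{Ker}e_i\Big)\le[K_1,\dots,K_n]_A,$$
*with equality if $u$ is a regular epimorphism.*

*Proof.* Call the left side $\Gamma$. Replacing $w$ by $[1,w]\colon A+W\to A$ can only enlarge $\Gamma$. So it suffices to prove equality when $u$ is a regular epimorphism.

*Step 1: we may assume that $w$ is a regular epimorphism.* Replace the weight $w$ by $u$. This gives $P'=P+P_1+\dots+P_n$, with idempotents $e'_i$ acting on the new summands. Consider
$$\iota_W+1\colon P\to P',\qquad[1_P,\iota_1,\dots,\iota_n]\colon P'\to P,$$
where the $\iota$'s are the injections into $P$. Both morphisms commute with the maps to $A$, and both restrict to the identity between the displayed summands $P_i$. By (F4), they map $\operatorname{Ker}e_i$ into $\operatorname{Ker}e'_i$ and conversely. So $\Gamma$ is unchanged.

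*Step 2: changing one summand.* Fix $i$ and put $Q=\coprod_{j\ne i}P_j$. The morphism
$$G=[w,u_i]+1_Q\colon P\to A+Q$$
is a regular epimorphism, being a pushout of $[w,u_i]$. By (F3) and (F4), $G(\operatorname{Ker}e_i)$ is the normal closure $N$ of $K_i$ in $A+Q$.

For $j\ne i$, extend $d_j$ to an idempotent $\tilde e_j$ of $A+Q$. Then $Ge_j=\tilde e_jG$. Lemma 1 with $H=\operatorname{Ker}e_i$ gives
$$\Gamma=[1_A,u|_Q]\Big(N\cap\bigcap_{j\ne i}\operatorname{Ker}\tilde e_j\Big).$$
This expression does not involve $w$, and it involves $(P_i,d_i,u_i)$ only through $K_i$. So $\Gamma$ is unchanged if we replace $w$ by $1_A$ and $(P_i,d_i,u_i)$ by $(K_i,0,K_i\hookrightarrow A)$. Doing this for each $i$ in turn gives $\Gamma=[K_1,\dots,K_n]_A$. ∎

**Standard notation.** For normal $K_1,\dots,K_n\le A$, let $F=A+K_1+\dots+K_n$, with $\varphi$ and $e_i$ as in §1.1. For a nonempty set $I$ of indices, put $N_I=\bigcap_{i\in I}\operatorname{Ker}e_i$, and let $K_I$ be the list $(K_i)_{i\in I}$. Each $N_I$ is normal and invariant under every $e_j$.

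Absorb the unused summands into the weight and apply Proposition 2, first to $\varphi$ and then to $1_F$. This gives
$$\varphi(N_I)=[K_I]_A,\qquad N_{ij}=[N_i,N_j]_F\quad(i\ne j).\tag{1}$$

By definition, weighted commutators are symmetric in the $X_i$, monotone in the $X_i$ and in the weight, and zero if some $X_i$ is zero.

**Corollary 3.**

- **(a)** *If $B$ is the image of $\varphi$ and $K_i$ is the normal closure of $x_i(X_i)$ in $B$, then $[X_1,\dots,X_n]_W=[K_1,\dots,K_n]_B$.*
- **(b)** *For subobjects $W,X_i\le A$ and any morphism $f$ out of $A$, we have $f[X_1,\dots,X_n]_W=[fX_1,\dots,fX_n]_{fW}$.*
- **(c)** *For normal $K_i$, the commutator $[K_1,\dots,K_n]_A$ is normal and contained in each $K_i$. Also $[K_1]_A=K_1$.*
- **(d)** *For normal $K_1,K_2,K_3$, we have $[K_1\vee K_2,K_3]_A=[K_1,K_3]_A\vee[K_2,K_3]_A$.*
- **(e)** *For every bracketing $T$, we have $T_0(X_1,\dots,X_n)\le[X_1,\dots,X_n]_0$.*

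*Proof.* (a) This is Proposition 2 with codomain $B$ and $d_i=0$.

(b) The left side is the commutator of the morphisms $fx_i$ with weight $fw$. By (a), it depends only on their images.

(c) Normality follows from (I). The quotient $q$ by $K_i$ satisfies $q\varphi=q\varphi e_i$, which gives the inclusion. For $n=1$, note that $\operatorname{Ker}e_1$ contains the summand $K_1$.

(d) Put $H=\operatorname{Ker}(e_1e_2)\cap N_3$. By Proposition 2 with $P_1=K_1+K_2$, the left side is $\varphi(H)$. Let $q$ be the quotient by the right side. By (1), $q\varphi$ kills $N_{13}$ and $N_{23}$. By (F2), $q\varphi=q\varphi e_1$ on $H$. Since $e_1(H)\le N_{23}$, we get $q\varphi(H)=0$. The other inclusion is monotonicity.

(e) Evaluate $T_0$ on the summands of $X_1+\dots+X_n$. By (b), the result is killed by every $e_i$, and its image in $A$ is $T_0(X_1,\dots,X_n)$. ∎

## 3. Proof of Theorem A

Let $K_i$ be as in Corollary 3(a), and put $C=[K_1,\dots,K_n]_B=[X_1,\dots,X_n]_W$. As $C$ is normal in $B$, it suffices to prove:

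> The term condition holds modulo $q\colon B\to B'$ if and only if $q(C)=0$. $\quad(*)$

Let $P=R_1+\dots+R_n$ and $u=[r_1,\dots,r_1]\colon P\to B$, a split epimorphism. On $R_i$ take the idempotent $d_i=\Delta r_0$, where $\Delta$ is the diagonal. Then $r_1(\operatorname{Ker}d_i)=K_i$. With $D=\bigcap_i\operatorname{Ker}e_i$, Proposition 2 gives $u(D)=C$. Checking on each summand shows that
$$\mu_\varepsilon=u\prod_{i:\ \varepsilon_i=0}e_i .\tag{2}$$
So all coordinates of $\mu|_D$ are zero, except possibly the *top* coordinate $(1,\dots,1)$, which is $u|_D$.

If the term condition holds modulo $q$, apply it to $\mu|_D\colon D\to M$. It gives $qu|_D=0$, that is, $q(C)=0$.

Conversely, suppose that $q(C)=0$. Let $\mu'\colon P\to(B')^{\{0,1\}^n}$ have coordinates $q\mu_\varepsilon$, and let $M'$ be its image. Define idempotents $\bar e_i$ on $(B')^{\{0,1\}^n}$ by
$$(\bar e_im)_\varepsilon=m_{(\varepsilon_1,\dots,\varepsilon_{i-1},0,\varepsilon_{i+1},\dots,\varepsilon_n)} .$$
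By (2), $\mu'e_i=\bar e_i\mu'$. In particular, $M'$ is invariant under each $\bar e_i$.

Let $\pi$ be the projection which forgets the top coordinate. Then $\operatorname{Ker}\pi=\bigcap_i\operatorname{Ker}\bar e_i$, so Lemma 1 gives
$$M'\cap\operatorname{Ker}\pi=\mu'(D)=0 .$$
By (F1), $\pi|_{M'}$ is a monomorphism.

Now let $m\colon T\to M$ satisfy the premise of the term condition, and let $m'\colon T\to M'$ have coordinates $qm_\varepsilon$. The premise says that $\pi m'=\pi\bar e_nm'$. Both $m'$ and $\bar e_nm'$ factor through $M'$, so they are equal. Equality of their top coordinates is the required conclusion. This proves $(*)$.

For the converse statement of the theorem, let $w\colon W\to A$ be a regular epimorphism and $X\le W$ a normal subobject. Take $n=1$ and $x_1=w|_X$. The image of $\operatorname{Ker}e_1$ under $W+X\to W$ contains $X$ and is killed by $W\to W/X$, so it equals $X$. Thus $[X]_W=w(X)$. By hypothesis this is a normalisation in $B=A$, so it is normal. Hence (I) holds. ∎

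**Comparison with pregroupoids.** Take $n=2$ and $q=1$. The proof shows that $C=0$ exactly when $\pi|_M$ is monic. If the category is also Mal'tsev, then $\pi$ maps $M$ onto $R_1\times_BR_2$, by the argument of [GJU, Lemma 2.2]. If $\pi|_M$ is monic, the top coordinate therefore defines a partial Mal'tsev operation $p\colon R_1\times_BR_2\to B$. Conversely, given such a $p$, the morphism $p\pi$ agrees with the top coordinate on $R_1$ and $R_2$, hence on $M$, so $\pi|_M$ is monic. Thus Theorem A contains the theorems of [GJU] and [Ma].

**Homological categories.** The vanishing criterion [GJU, Corollary 1.9] is stated for finitely cocomplete homological categories, where (I) may fail. For normal $K_i\le B$, statement $(*)$ holds there too, for all $n$.

Indeed, Lemma 1 remains valid, because in a pointed regular Mal'tsev category a regular epimorphism of split epimorphisms induces a regular epimorphism on kernels [BeB, §1]. Each $B+K_i\to R_i$ is a regular epimorphism by protomodularity. So $M$ is the image of $B+K_1+\dots+K_n$ under the morphism given by (2) with $u=\varphi$. Now $u(D)=C$ by definition, and the rest of the proof is unchanged.

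The description by terms in [GJU, Theorem 7.6] extends as well.

**Corollary 4.** *In a pointed ideal determined variety, let $W,X_1,\dots,X_n$ be subalgebras of $A$. Then $[X_1,\dots,X_n]_W$ is the set of values $t(\mathbf w,\mathbf x_1,\dots,\mathbf x_n)$ with $\mathbf w$ in $W$ and $\mathbf x_i$ in $X_i$. Here $t$ ranges over the terms which vanish identically when any one block $\mathbf x_i$ is set to $0$.*

*Proof.* By Corollary 3(a), we may replace $W$ and the $X_i$ by the free algebras on their underlying sets. Then $\bigcap_i\operatorname{Ker}e_i$ is exactly the set of such terms. ∎

## 4. Proofs of Theorems B and C

The next lemma says that intersection with the kernel of an idempotent obeys a Leibniz rule.

**Lemma 5.** *Let $e$ be an idempotent on $B$ with kernel $N$, and let $U,V\le B$ be normal and $e$-invariant. Then $U\vee V$ and $[U,V]_B$ are $e$-invariant. With $Z=[U\cap N,V]_B\vee[U,V\cap N]_B$, we have:*

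- **(a)** $(U\vee V)\cap N=(U\cap N)\vee(V\cap N)$;
- **(b)** $[U,V]_0\cap N\le Z$;
- **(c)** $[U,V]^H\cap N\le Z\vee[[U,V]^H,N]_B$.

*Proof.* The subobject $e^{-1}(U\vee V)$ is normal and contains $U$ and $V$, so $U\vee V$ is invariant. Invariance of $[U,V]_B$ follows from Corollary 3(b) and monotonicity.

(a) Let $p\colon B\to B/U$ be the quotient, and let $e'$ be the induced idempotent on $B/U$. By (F3) and Lemma 1,
$$p((U\vee V)\cap N)\le p(V)\cap\operatorname{Ker}e'=p(V\cap N).$$
So $(U\vee V)\cap N\le U\vee(V\cap N)$ by (F3). The same inequality for the pair $(V\cap N,U)$ reads
$$((V\cap N)\vee U)\cap N\le(V\cap N)\vee(U\cap N).$$
Together these give one inclusion in (a). The other is clear.

(b) On $U+V$ consider the four commuting idempotents
$$a=e|_U+1,\qquad b=1+e|_V,\qquad z_1=0+1,\qquad z_2=1+0 .$$
Let $\psi\colon U+V\to B$ be induced by the inclusions, so that $\psi ab=e\psi$. Put $H=\operatorname{Ker}z_1\cap\operatorname{Ker}z_2$ and $C=\psi(H)=[U,V]_0$. By Proposition 2,
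$$\psi(\operatorname{Ker}a\cap\operatorname{Ker}z_2)\le[U\cap N,V]_B,\qquad\psi(\operatorname{Ker}z_1\cap\operatorname{Ker}b)\le[U,V\cap N]_B .$$

Let $q$ be any morphism out of $B$ which kills $Z$. Then $q\psi$ kills $H\cap\operatorname{Ker}a$ and $H\cap\operatorname{Ker}b$. Since $H$ is invariant under $a$ and $b$, (F2) gives
$$q\psi=q\psi b=q\psi ab=qe\psi\quad\text{on }H.$$
Therefore
$$q=qe\quad\text{on }C.\tag{3}$$
In particular $q$ kills $C\cap N$. Taking $q$ to be the quotient by $Z$ proves (b).

(c) Let $q$ be the quotient by the right side of (c). Then (3) holds. On $B+C$ consider the commuting idempotents $a'=e+1$ and $z=1+0$. Let $\chi\colon B+C\to B$ be induced by the identity and the inclusion. By Proposition 2, for $n=1$ and $n=2$ respectively,
$$\chi(\operatorname{Ker}z)=\operatorname{cl}C,\qquad\chi(\operatorname{Ker}a'\cap\operatorname{Ker}z)=[N,\operatorname{cl}C]_B .$$
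The second subobject is killed by $q$, so (F2) gives $q\chi=q\chi a'$ on $\operatorname{Ker}z$. By (3),
$$q\chi a'=[qe,\ q|_C]=[qe,\ qe|_C]=qe\chi .$$
Hence $q=qe$ on $\operatorname{cl}C=[U,V]^H$, and so $q$ kills $[U,V]^H\cap N$. ∎

### Proof of Theorem B

**1 ⇒ 3.** In the standard notation, we claim that for $2\le m\le n$,
$$N_{\{1,\dots,m\}}=\bigvee_{I,J}\,[N_I,N_J]_F,\tag{4}$$
where $\{I,J\}$ runs over the partitions of $\{1,\dots,m\}$ into two nonempty parts. (Joins of a similar shape describe higher central extensions under (SH) in [RV].)

The inclusion $\ge$ follows from Corollary 3(c), and the case $m=2$ is in (1). Suppose that (4) holds for some $m<n$. Intersect it with $N_{m+1}$. By Lemma 5(a) with $e=e_{m+1}$,
$$N_{\{1,\dots,m+1\}}=\bigvee_{I,J}\big([N_I,N_J]_F\cap N_{m+1}\big).$$
By (SH), $[N_I,N_J]_F=[N_I,N_J]^H$, and this lies in $N_{\{1,\dots,m\}}$. So Lemma 5(c) bounds each term by
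$$[N_{I\cup\{m+1\}},N_J]_F\ \vee\ [N_I,N_{J\cup\{m+1\}}]_F\ \vee\ [N_{\{1,\dots,m\}},N_{m+1}]_F .$$
All three commutators occur in (4) for $m+1$. This proves the claim.

Apply $\varphi$ to (4) with $m=n$. By (1), (F3) and Corollary 3(b),
$$[K_1,\dots,K_n]_A=\bigvee_{I,J}\big[[K_I]_A,[K_J]_A\big]_A .$$
Condition 3 follows by induction on $n$, using Corollary 3(d) and (SH).

**3 ⇒ 2.** Take $n=3$.

**2 ⇒ 1.** Take $M=A$. By Corollary 3(c) and monotonicity, all three terms on the right lie in $[K,L]^H$. So $[K,L,A]_A\le[K,L]^H$.

On $F=A+K+L$, let $e_0$ be the idempotent killing the summand $A$. By the definitions,
$$\varphi(N_{12}\cap\operatorname{Ker}e_0)=[A,K,L]_0,\qquad\varphi e_0(N_{12})\le[K,L]_0 .\tag{5}$$
The quotient $q$ by $[K,L]^H$ kills both subobjects in (5). By (F2), $q\varphi=q\varphi e_0=0$ on $N_{12}$. Thus $[K,L]_A\le[K,L]^H$. The reverse inclusion always holds. ∎

### Proof of Theorem C

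**1 ⇒ 2 and 4.** All binary commutators of normal subobjects now agree, and we write them without subscripts. By (1) and Lemma 5(b),
$$N_{123}=[N_2,N_3]\cap N_1\le[N_{12},N_3]\vee[N_2,N_{13}].$$
Also $[N_1,N_{23}]\le N_{123}$. Applying $\varphi$ gives, for all normal $K_1,K_2,K_3$,
$$[K_1,[K_2,K_3]]\le[[K_1,K_2],K_3]\vee[[K_1,K_3],K_2].\tag{6}$$

Let $U$ be normal and let $S$ be the value of a bracketing of $(K_j)_{j\in J}$. We claim that $[U,S]$ lies in the join of the commutators
$$[\cdots[[U,K_{j_1}],K_{j_2}],\dots,K_{j_k}]$$
over all orderings $j_1,\dots,j_k$ of $J$. This is trivial for $|J|=1$. If $S=[S',S'']$, then (6) gives
$$[U,S]\le[[U,S'],S'']\vee[[U,S''],S'].$$
Apply the induction hypothesis to each inner bracket, distribute using Corollary 3(d), and apply the induction hypothesis to each outer bracket. This proves the claim.

By symmetry, every bracketing of $K_1,\dots,K_n$ can be written as $[\cdots[[K_1,S_1],S_2],\dots,S_r]$, where the $S_i$ are bracketings of the blocks of a partition of $\{2,\dots,n\}$. By the claim and Corollary 3(d), it lies in the right side $\Lambda$ of condition 4. Theorem B, Corollary 3(e) and monotonicity now give
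$$[K_1,\dots,K_n]_A\le\Lambda\le[K_1,\dots,K_n]_0\le[K_1,\dots,K_n]_W\le[K_1,\dots,K_n]_A .$$
Here we use that joins of normal subobjects in a semi-abelian category are normal. This proves conditions 2 and 4.

**2 ⇒ 1** and **4 ⇒ 3** are special cases.

**3 ⇒ 1.** This direction is essentially [CGV1, Proposition 6.1]. Condition 3 gives
$$[A,K,L]_0=[[A,K]_0,L]_0\vee[[A,L]_0,K]_0\le[K,L]_0 .$$
By protomodularity, $N_{12}\le A+K+L$ is the join of its subobjects $N_{12}\cap\operatorname{Ker}e_0$ and $e_0(N_{12})$. So (5) yields $[K,L]_A\le[K,L]_0$. ∎

Grouping the terms of condition 4 according to $j=\sigma(2)$ gives the $n$ Subobjects Lemma in the form stated in [SV]:
$$[K_1,\dots,K_n]_0=\bigvee_{j=2}^n[K_2,\dots,[K_1,K_j]_0,\dots,K_n]_0 .$$

## 5. Consequences and sharpness

The first consequence treats arbitrary subobjects, under the weight-independence condition studied in [MV2].

**Corollary 6.** *Suppose that $[X,Y]_0=0$ implies $[X,Y]_A=0$ for all subobjects $X,Y$ of every object $A$. Then $\operatorname{cl}\,[X_1,\dots,X_n]_W$ is independent of the weight, for all $n\geq 2$ and all subobjects $X_i$.*

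*Proof.* Apply the hypothesis in $A/\operatorname{cl}\,[X,Y]_0$. With Corollary 3(a) and (b), this gives
$$\operatorname{cl}\,[X,Y]_0=[X,Y]_A=[\operatorname{cl}X,\operatorname{cl}Y]_A .$$
So (SH) holds, and by induction $T^H(\operatorname{cl}X_1,\dots,\operatorname{cl}X_n)=\operatorname{cl}T_0(X_1,\dots,X_n)$. Theorem B and Corollary 3(a), (e) give $[X_1,\dots,X_n]_A\le\operatorname{cl}\,[X_1,\dots,X_n]_0$. Monotonicity in the weight finishes the proof. ∎

For $A\ne0$, put $\gamma_1=A$ and $\gamma_{k+1}=[\gamma_k,A]_A$. The *nilpotency class* $c(A)$ is the least $c$ with $\gamma_{c+1}=0$. The *supernilpotency class* $s(A)$ is the least $s$ for which the $(s+1)$-ary commutator $[A,\dots,A]_A$ vanishes. Either may be infinite. By Corollary 3(a), the weight is irrelevant in both definitions. In a semi-abelian category, $s(A)$ is therefore the least $s$ for which $A$ is $s$-folded in the sense of [BeB].

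**Corollary 7.** *Under (SH),*
$$c(A)\le s(A)\le2^{\,c(A)-1}.$$
*In particular, an object is nilpotent if and only if it is supernilpotent. In a semi-abelian category with (SH) and (NH), $c(A)=s(A)$.*

*Proof.* We use Theorem B. The first inequality holds because $\gamma_n$ is a bracketing of $n$ copies of $A$. A bracketing whose tree has a leaf at depth $d$ lies in $\gamma_{d+1}$. A binary tree with more than $2^{c-1}$ leaves has a leaf at depth at least $c$. This gives the second inequality. The last assertion follows from Theorem C(4). ∎

The equality $c=s$ was proved in [SV] under algebraic coherence. The inequalities apply, for example, to all skew braces.

**Example 8.** Consider the variety of all non-associative algebras over a field. By Corollary 4, $[K,L]_A$ is spanned by values of monomials containing a letter from $K$ and a letter from $L$. A minimal subword containing both letters has its value in $KL+LK\subseteq[K,L]_0$. So (SH) holds, and $[K,L]^H$ is the ideal generated by $KL+LK$. This variety shows that the results above are sharp in three ways.

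*No bracketing can be omitted from Theorem B, apart from repetitions due to symmetry.* In the free algebra on $x_1,\dots,x_n$, let $K_i=(x_i)$. By induction on $T$, the ideal $T^H(K_1,\dots,K_n)$ is spanned by monomials, and those containing each letter exactly once are the monomials of shape $T$, up to the order of factors. These do not lie in the sum of the ideals of the other shapes.

*(SH) alone does not make the weight irrelevant in arity three, even after normal closure.* In the free algebra on $x,y,z,a$, let $K=(x)$, $L=(y)$ and $M=(z)$. Then $((xy)a)z\in[K,L,M]_A$. If it lay in $\operatorname{cl}\,[K,L,M]_0$, it would have a subword containing $x,y,z$ which is a product of at least three monomials from $K\cup L\cup M$. That subword must be the whole word. But every factorisation of $((xy)a)z$ into at least three subwords has $a$ as a factor, and $a\notin K\cup L\cup M$.

*The bound $2^{c-1}$ is attained for every $c$.* In the free algebra on one generator, $\gamma_{k+1}$ is spanned by the monomials whose tree has height at least $k$. The quotient by $\gamma_{c+1}$ has class $c$. In it, the balanced monomial of degree $2^{c-1}$ is nonzero, since it has height $c-1$. By Corollary 4, this monomial lies in $[A,\dots,A]_A$ for every arity up to $2^{c-1}$. Hence $s=2^{c-1}$.
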